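\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\title[A short derivation of the Stokes-Brinkman problem]{A short derivation of the Stokes-Brinkman problem for a random cloud of moving spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Stokes flow generated in $\R^3$ by $N$ spheres of radius $1/N$ with random positions and velocities. Carrapatoso and Hillairet proved that this flow converges in mean, at an algebraic rate, to the solution of a Stokes-Brinkman problem. We give a short and self-contained proof of their theorem. The error is represented exactly by means of one explicit test function, and nearly touching spheres are handled by one explicit vector potential. The proof gives better exponents, and it uses only a bounded two-particle density and a velocity moment of order larger than $2$.
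\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the friction that a cloud of small solid particles exerts on a viscous fluid. By Stokes' law, a sphere of radius $1/N$ moving with velocity $V$ through an ambient flow $u$ transmits the force $6\pi(V-u)/N$ to the fluid. If the contributions of $N$ such spheres add up, a cloud with density $\rho$ and flux $j$ should act as the volume force $6\pi(j-\rho u)$. This Brinkman force is the coupling term in kinetic/fluid models of sprays. Our purpose is to justify it for random clouds by an argument as direct as possible.

We first describe the problem. For $N\ge2$, the set of configurations is
\[
\mathcal O^N=\Bigl\{\mathbf Z=(X_i,V_i)_{1\le i\le N}\in(\R^3\times\R^3)^N \ :\ |X_i-X_k|>\tfrac2N \text{ for } i\ne k\Bigr\}.
\]
Given $\mathbf Z\in\mathcal O^N$, we set $B_i=B(X_i,1/N)$ and denote by $U_N[\mathbf Z]\in\dot H^1(\R^3)$ the weak solution of
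\begin{equation}\label{eq:stokes}
-\Delta U+\nabla P=0,\quad \dv U=0\quad\text{in }\R^3\setminus\bigcup_{i=1}^N\overline{B_i},
\qquad U=V_i\quad\text{in }B_i .
\end{equation}
The expected limit is the solution $u\in\dot H^1(\R^3)$ of the Stokes-Brinkman problem
\begin{equation}\label{eq:SB}
-\Delta u+\nabla p+6\pi\rho u=6\pi j,\quad \dv u=0\quad\text{in }\R^3,
\end{equation}
where $\rho$ and $j$ approximate the empirical density and flux
\[
\rho^N=\frac1N\sum_{i=1}^N\delta_{X_i},\qquad j^N=\frac1N\sum_{i=1}^NV_i\,\delta_{X_i}.
\]

For fixed obstacles, this limit was studied in \cite{Allaire} in the periodic case and in \cite{Rubinstein,GH} in random cases. Moving spheres were treated in \cite{DGR,Hil,MH} under deterministic dilution conditions. Carrapatoso and Hillairet \cite{CH} obtained a quantitative convergence in mean for exchangeable random configurations, in which the spheres may be correlated and arbitrarily close. Their proof relies on a covering by cubes, a Stokes problem in each cube, functional inequalities in thin cubic shells, a bound on the number of particles per cube, and a piecewise construction in the gaps between the spheres.

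Two later works are close to ours. G\'erard-Varet \cite{GV} gave a short proof of weak convergence, without a rate, for bounded $\rho$ and separated spheres satisfying a non-clustering condition. H\"ofer and Jansen \cite{HJ} obtained optimal rates in probability for independent particles and smoother $\rho$ and $j$. Neither result contains the theorem of \cite{CH}, and the discussion of convergence in mean in \cite{HJ} appeals to the near-contact estimate of \cite{CH}. We prove here the whole theorem, including the near-contact estimate that it requires.

\subsection{Main result}
For each $N\ge2$, let $\mathbf Z^N$ be an exchangeable random variable with values in $\mathcal O^N$.

\begin{assumption}\label{ass}
There are a bounded open set $\Omega_0\subset\R^3$ and constants $C_1,C_2>0$ and $q>2$ such that, for every $N$:
\begin{enumerate}\addtocounter{enumi}{-1}
\item all the centers $X_i$ belong to $\Omega_0$ almost surely;
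\item the law of $(X_1,X_2)$ has a density bounded by $C_1$;
\item $\E[|V_1|^q]\le C_2$.
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem}
These conditions follow from Assumption~1 of \cite{CH}. That assumption consists of (0), a bound on the spatial marginals of every order $m\le N$, a moment of order at least $5$, and a further weighted bound on the two-particle marginal.
\end{remark}

We write $W_1$ for the Wasserstein distance and $\|\cdot\|_*$ for the norm of $[C^{0,1}_b(\R^3)]^*$.

\begin{theorem}\label{thm}
Let Assumption~\ref{ass} hold. Let $\rho\in L^3(\Omega_0)$ be a probability density and let $j\in L^{6/5}(\Omega_0)$, both extended by $0$, and let $u$ solve \eqref{eq:SB}. Then, for all $R>0$ and $N\ge2$,
\begin{equation}\label{eq:main}
\E\bigl[\|U_N[\mathbf Z^N]-u\|_{L^2(B(0,R))}\bigr]\lesssim
\E\bigl[W_1(\rho^N,\rho)\bigr]^{\frac18}+\E\bigl[\|j^N-j\|_*\bigr]^{\frac12}+N^{-\frac12}.
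\end{equation}
Consequently, for every $\alpha\in(2/3,1)$, with $e_1(\alpha)=\min(\frac{1-\alpha}{95},\frac{3\alpha-2}{2})$,
\begin{equation}\label{eq:CH}
\E\bigl[\|U_N[\mathbf Z^N]-u\|_{L^2(B(0,R))}\bigr]\lesssim
\E\bigl[W_1(\rho^N,\rho)\bigr]^{\frac1{57}}+\E\bigl[\|j^N-j\|_*\bigr]^{\frac13}+N^{-e_1(\alpha)},
\end{equation}
and the left-hand side tends to $0$ whenever the two expectations on the right-hand side do.
\end{theorem}

In view of Remark~\ref{rem}, the second part of this statement contains \cite[Theorem~1.1]{CH}. We do not claim that the exponents in \eqref{eq:main} are optimal. As an illustration, we consider the example for which \cite[Corollary~1.2]{CH} gives the rate $N^{-1/171}+N^{-e_1(\alpha)}$.

\begin{corollary}\label{cor}
Let $f$ be a probability density on $\Omega_0\times\R^3$ with a finite moment of order $q>2$. Set $\rho=\int f\d v$ and $j=\int vf\d v$, and assume that $\rho$ is bounded. If the law of $\mathbf Z^N$ is $f^{\otimes N}$ conditioned on $\mathcal O^N$, then for large $N$
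\[
\E\bigl[\|U_N[\mathbf Z^N]-u\|_{L^2(B(0,R))}\bigr]\lesssim N^{-\frac1{24}}.
\]
\end{corollary}

\subsection{Overview of the proof}
We describe a configuration by its rescaled minimal gap and its quadratic mean velocity:
\[
h=\min\Bigl(1,\ N\min_{i\ne k}|X_i-X_k|-2\Bigr)\in(0,1],\qquad
K=\Bigl(\frac1N\sum_{i=1}^N|V_i|^2\Bigr)^{\frac12}.
\]
We call it \emph{separated} if $h=1$, that is, if the centers are at least $3/N$ apart. The proof has four steps.

\begin{itemize}
\item In Section~\ref{sec:config}, we check that $\P(h<t)\lesssim t/N$ for $t\le1$, and we record two other elementary estimates.

\item In Section~\ref{sec:U}, we show that $\|\nabla U_N\|_{L^2}^2\lesssim K^2/h$, so that the non-separated configurations are negligible. The competitor is constructed in Appendix~\ref{app}. It is the curl of a truncated vector potential, whose gauge is chosen so that it vanishes in the middle of every narrow gap.

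\item In Section~\ref{sec:sep}, we treat the separated configurations. We solve the adjoint Stokes-Brinkman problem and replace its friction term by $N$ uniform surface forces. Testing $U_N$ against the resulting field $\psi$ gives an exact formula for the error. It then suffices to see that $\psi$ is small on the spheres.

\item In Section~\ref{sec:proof}, we take expectations.
\end{itemize}

Several of these ideas have earlier sources. Testing with a sum of single-sphere solutions built from the limit equation, and lifting the mismatch ball by ball, is the method of \cite{GV}. The same superposition of surface forces approximates the solution itself in \cite{HJ}. Duality with the Stokes-Brinkman operator comes from \cite{MH}. Discarding bad configurations through an energy bound in the inverse gap is the strategy of \cite{CH}. Truncations of vector potentials adapted to a gap appear in \cite{GVH,Due}. Splitting a singular kernel into a near part and a part controlled by a Wasserstein distance is customary in mean-field limits, see \cite{Hauray}. What we add is the use of the exact identity \eqref{eq:identity} to get the rate from two-particle information alone, and the closed formula of Appendix~\ref{app}, which treats all the neighbors of a sphere at once. No result of these papers is used in the proof.

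\subsection*{Notations and classical tools}
We write $A\lesssim B$ when $A\le CB$ with $C$ depending only on $R$, $\Omega_0$, $C_1$, $C_2$, $q$, $\|\rho\|_{L^3}$ and $\|j\|_{L^{6/5}}$. The norm of $C_b^{0,\theta}=C_b^{0,\theta}(\R^3)$ is the supremum norm plus the H\"older seminorm. The total variation of a measure $m$ is $|m|$. For vector measures, $|m|$ and $\|m\|_*$ are summed over the components. Thus $\|m\|_*\le|m|$, and $\|\rho^N-\rho\|_*\le W_1(\rho^N,\rho)$.

Let $D\subset L^6(\R^3)$ be the Hilbert space of divergence-free fields in $\dot H^1(\R^3)$, with scalar product $(v,\varphi)_D=\int\nabla v:\nabla\varphi$. The weak solution $U=U_N[\mathbf Z]$ of \eqref{eq:stokes} is the element of least norm among the fields of $D$ equal to $V_i$ on each $B_i$. In particular,
\begin{equation}\label{eq:weakU}
(U,\varphi)_D=0\quad\text{for all $\varphi\in D$ vanishing on $\textstyle\bigcup_iB_i$}.
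\end{equation}
For $\rho\ge0$ in $L^{3/2}$ and $b\in L^{6/5}$, the Lax--Milgram theorem provides a unique $w\in D$ such that
\begin{equation}\label{eq:weakSB}
(w,\varphi)_D+6\pi\int\rho\,w\cdot\varphi=\int b\cdot\varphi\qquad\text{for all }\varphi\in D,
\end{equation}
and $\|w\|_D\lesssim\|b\|_{L^{6/5}}$. The solution $u$ of \eqref{eq:SB} corresponds to $b=6\pi j$.

Apart from the usual inequalities and extension theorem for Sobolev spaces, the proof of Theorem~\ref{thm} uses two textbook facts \cite[Sections III.3 and IV.2]{Galdi}. The first is Bogovskii's theorem: on a fixed annulus, every $L^2$ function of mean zero is the divergence of an $H^1_0$ field, with a bound on the norm. The second is that the Oseen tensor
\[
\Phi(x)=\frac1{8\pi}\Bigl(\frac{\mathbb I}{|x|}+\frac{x\otimes x}{|x|^3}\Bigr)=\frac1{8\pi}\bigl(\mathbb I\,\Delta-\nabla^2\bigr)|x|
\]
is the fundamental solution of the Stokes system. Precisely, let $b$ be a compactly supported $L^2$ field, or a constant vector times the surface measure of a sphere. Then $\Phi*b\in D$ and
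\begin{equation}\label{eq:oseen}
(\Phi*b,\varphi)_D=\langle b,\varphi\rangle\qquad\text{for all }\varphi\in D.
\end{equation}
Since $|\Phi|\lesssim|x|^{-1}$ and $|\nabla\Phi|\lesssim|x|^{-2}$, the Cauchy--Schwarz, Hardy--Littlewood--Sobolev and Morrey inequalities give, for $b\in L^2$ vanishing outside $\Omega_0\cup B(0,R)$,
\begin{equation}\label{eq:reg}
\|\Phi*b\|_{C^{0,1/2}_b}+\|\nabla(\Phi*b)\|_{L^6}\lesssim\|b\|_{L^2}.
\end{equation}

\section{Properties of the configurations}\label{sec:config}

\subsection{On the distance between measures}
Our test functions are only H\"older continuous, so we need the following interpolation.

\begin{lemma}\label{lem:interp}
For every finite measure $m$ and every $\varphi\in C_b^{0,1/2}$,
\[
|\langle m,\varphi\rangle|\lesssim|m|^{\frac12}\,\|m\|_*^{\frac12}\,\|\varphi\|_{C_b^{0,1/2}}.
\]
\end{lemma}

\begin{proof}
Assume $m\neq0$ and $\|\varphi\|_{C_b^{0,1/2}}=1$. The mollification $\varphi_\varepsilon$ of $\varphi$ at scale $\varepsilon\le1$ satisfies $\|\varphi-\varphi_\varepsilon\|_{L^\infty}\lesssim\varepsilon^{1/2}$ and $\|\varphi_\varepsilon\|_{C^{0,1}_b}\lesssim\varepsilon^{-1/2}$. Hence $|\langle m,\varphi\rangle|\lesssim\varepsilon^{1/2}|m|+\varepsilon^{-1/2}\|m\|_*$, and we take $\varepsilon=\|m\|_*/|m|$.
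\end{proof}

\subsection{The weight of close pairs}
For $r>0$, we set
\[
\kappa_r(x)=\min\Bigl(\frac1{|x|},\frac r{|x|^2}\Bigr),\qquad
Q_r=\frac1{N^2}\sum_{i\ne k}\kappa_r(X_i-X_k)^2,
\]
and we note that $\|\kappa_r\|_{L^2(\R^3)}^2=8\pi r$.

\begin{lemma}\label{lem:prob}
Under Assumption~\ref{ass}, we have
\[
\E[K^q]\le C_2,\qquad \E[Q_r]\lesssim r,\qquad \E\bigl[h^{-q'/2}\,\one_{h<1}\bigr]\lesssim\frac1N,
\]
where $q'=q/(q-1)<2$.
\end{lemma}

\begin{proof}
The first bound follows from Jensen's inequality and exchangeability. For $i\ne k$, the density of $X_i-X_k$ is at most $C_1|\Omega_0|$, which gives the second. If $h<t\le1$, then one of the differences $X_i-X_k$ lies in the shell $\{2<N|x|<2+t\}$, whose volume is $\lesssim tN^{-3}$. Summing over the pairs, we get $\P(h<t)\lesssim t/N$. With $\gamma=q'/2<1$, it follows that
\[
\E[h^{-\gamma}\one_{h<1}]=\P(h<1)+\gamma\int_0^1t^{-\gamma-1}\,\P(h<t)\d t\lesssim\frac1N. \qedhere
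\]
\end{proof}

\section{Properties of $U_N$ for fixed $N$}\label{sec:U}

\subsection{An energy estimate}

\begin{proposition}\label{prop:energy}
For every $\mathbf Z\in\mathcal O^N$, we have $\|U_N[\mathbf Z]\|_D\lesssim Kh^{-1/2}$.
\end{proposition}

This is a consequence of the following statement on unit balls, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:gap}
Let $h\in(0,1]$ and $V\in\R^3$. Let $(y_l)$ be a finite family of points with $|y_l|\ge2+h$ and mutual distances larger than $2$. There is a divergence-free $\xi\in C_c^\infty(B(0,2))$ such that $\xi=V$ on $B(0,1)$, $\xi=0$ on each $B(y_l,1)$, and $\|\xi\|_D^2\le C|V|^2/h$ with a universal constant $C$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:energy}]
For each $i$, we apply the lemma to $V_i$ and the points $N(X_l-X_i)$, $l\ne i$, and we set $\xi_i(x)=\xi(N(x-X_i))$. Then $\sum_i\xi_i$ equals $V_k$ on each $B_k$, and $\|\xi_i\|_D^2\lesssim|V_i|^2/(Nh)$. If $x$ lies in the support of $\xi_i$, then $B_i\subset B(x,3/N)$. Comparing volumes, we see that this happens for at most $27$ indices. By minimality,
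\[
\|U_N[\mathbf Z]\|_D^2\le\Bigl\|\sum_i\xi_i\Bigr\|_D^2\le27\sum_i\|\xi_i\|_D^2\lesssim\frac{K^2}h. \qedhere
\]
\end{proof}

\subsection{Measurability}
The expectations in Theorem~\ref{thm} make sense by the next lemma.

\begin{lemma}
The map $U_N:\mathcal O^N\to D$ is Borel measurable.
\end{lemma}

\begin{proof}
For $\lambda>0$, let $U^\lambda$ minimize $\|v\|_D^2+\lambda\sum_i\int_{B_i}|v-V_i|^2$ over $v\in D$. It solves \eqref{eq:weakSB} with $6\pi\rho$ and $b$ replaced by $\lambda\sum_i\one_{B_i}$ and $\lambda\sum_iV_i\one_{B_i}$. These data depend continuously on $\mathbf Z$ in $L^{3/2}$ and $L^{6/5}$, so $U^\lambda$ depends continuously on $\mathbf Z$. The minimum is at most $\|U_N\|_D^2$. Hence any weak limit point of $U^\lambda$ as $\lambda\to\infty$ equals $V_i$ on each $B_i$ and has norm at most $\|U_N\|_D$, so it is $U_N$. As $\|U^\lambda\|_D\le\|U_N\|_D$, the convergence is strong. Thus $U_N$ is a pointwise limit of continuous maps.
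\end{proof}

\section{Main estimate for separated configurations}\label{sec:sep}

In this section we fix a configuration with $h=1$ and centers in $\Omega_0$. We write $U=U_N[\mathbf Z]$ and $W_1=W_1(\rho^N,\rho)$.

\begin{proposition}\label{prop:sep}
For every $r\in[1/N,1]$,
\[
\|U-u\|_{L^2(B(0,R))}\lesssim(1+K)^{\frac12}\|j^N-j\|_*^{\frac12}+K\bigl(r^{-3}W_1+r+Q_r\bigr)^{\frac12}.
\]
\end{proposition}

We need Stokes' law and a standard lifting. Let $\sigma_i$ be the uniform probability measure on $\partial B_i$.

\begin{lemma}\label{lem:stokes}
We have $\frac{6\pi}N\,\Phi*\sigma_i=\mathbb I$ in $B_i$.
\end{lemma}

\begin{proof}
By scaling, we may assume that $N=1$ and $X_i=0$. For $|x|<1$, the mean of $|x-y|$ over the unit sphere is $\frac{(1+|x|)^3-(1-|x|)^3}{6|x|}=1+\frac{|x|^2}3$. Applying $\frac1{8\pi}(\mathbb I\,\Delta-\nabla^2)$ to this function gives $\frac1{6\pi}\mathbb I$.
\end{proof}

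\begin{lemma}\label{lem:lift}
Let $\psi\in W^{1,6}(B_i)$ be divergence-free. There is $\psi_i\in D$, equal to $\psi$ on $B_i$ and to $0$ outside $B(X_i,\frac3{2N})$, such that
\[
\|\psi_i\|_D^2\lesssim\frac1N\Bigl(|\psi(X_i)|^2+\frac1N\|\nabla\psi\|_{L^6(B_i)}^2\Bigr).
\]
\end{lemma}

\begin{proof}
By scaling, we may again assume that $N=1$ and $X_i=0$. Morrey's inequality gives $\|\psi\|_{H^1(B_i)}\lesssim|\psi(0)|+\|\nabla\psi\|_{L^6(B_i)}$. We extend $\psi$ to a field of $H_0^1(B(0,\frac32))$ with comparable norm. The divergence of this extension has mean zero and vanishes in $B_i$. We remove it by Bogovskii's theorem in the annulus $\{1<|x|<\frac32\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Let $g$ vanish outside $B(0,R)$, with $\|g\|_{L^2}=1$. We have to bound $\int g\cdot(U-u)$.

\medskip\noindent
\emph{Step 1. An identity for the error.}
Let $w$ solve \eqref{eq:weakSB} with $b=g$. Then $\|\rho w\|_{L^2}\le\|\rho\|_{L^3}\|w\|_{L^6}\lesssim1$, so \eqref{eq:oseen} and \eqref{eq:reg} yield
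\begin{equation}\label{eq:w}
w=\Phi*g-6\pi\,\Phi*(\rho w),\qquad\|w\|_{C_b^{0,1/2}}\lesssim1 .
\end{equation}
Our test function is the discrete counterpart of this formula:
\begin{equation}\label{eq:psi}
\psi=\Phi*g-\frac{6\pi}N\sum_{k=1}^N(\Phi*\sigma_k)\,w(X_k)\in D .
\end{equation}
Since $U=V_k$ on $\partial B_k$, formula \eqref{eq:oseen} gives $(\psi,U)_D=\int g\cdot U-6\pi\langle j^N,w\rangle$. Testing the equation of $w$ with $u$, and that of $u$ with $w$, gives $\int g\cdot u=6\pi\int j\cdot w$. Therefore
\begin{equation}\label{eq:identity}
\int g\cdot(U-u)=6\pi\langle j^N-j,w\rangle+(U,\psi)_D .
\end{equation}
As $|j^N-j|\lesssim1+K$, Lemma~\ref{lem:interp} bounds the first term on the right by a multiple of $(1+K)^{1/2}\|j^N-j\|_*^{1/2}$. By \eqref{eq:weakU}, the second term depends only on the values of $\psi$ in the balls. We now estimate these values in terms of
\[
S_i=\frac1N\sum_{k\ne i}\kappa_r(X_i-X_k).
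\]

\medskip\noindent
\emph{Step 2. The gradient of $\psi$ in $B_i$.}
For $k\ne i$, the balls $B_i$ and $B_k$ are at distance at least $|X_i-X_k|/3$. Since $1/N\le\min(r,|X_i-X_k|)$, we deduce that
\begin{equation}\label{eq:far}
\frac1N\sup_{x\in B_i,\ y\in B_k}|\nabla\Phi(x-y)|\lesssim\frac1{N|X_i-X_k|^2}\le\kappa_r(X_i-X_k).
\end{equation}
By Lemma~\ref{lem:stokes}, the term $k=i$ in \eqref{eq:psi} is constant in $B_i$. The gradients of the other terms add up to $O(NS_i)$ there, by \eqref{eq:far}. Using \eqref{eq:reg} for $\Phi*g$, and $|B_i|^{1/6}\lesssim N^{-1/2}$, we obtain
\begin{equation}\label{eq:grad}
N^{-\frac12}\|\nabla\psi\|_{L^6(B_i)}\lesssim N^{-\frac12}+S_i\le r^{\frac12}+S_i .
\end{equation}

\medskip\noindent
\emph{Step 3. The value of $\psi$ at $X_i$.}
By Lemma~\ref{lem:stokes}, the term $k=i$ in \eqref{eq:psi} contributes $-w(X_i)$. In view of \eqref{eq:w}, this means that
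\begin{equation}\label{eq:center}
\frac{\psi(X_i)}{6\pi}=\int\Phi(X_i-y)\,w(y)\rho(y)\d y-\frac1N\sum_{k\ne i}(\Phi*\sigma_k)(X_i)\,w(X_k).
\end{equation}
We introduce the truncated kernel $\Phi_r(x)=\min(1,|x|^2/r^2)\,\Phi(x)$, with $\Phi_r(0)=0$. It satisfies
\[
|\Phi-\Phi_r|\lesssim\kappa_r,\qquad|\Phi_r|\lesssim r^{-1},\qquad|\nabla\Phi_r|\lesssim r^{-2},
\]
and the last two bounds imply $\|\Phi_r\|_{C_b^{0,1/2}}\lesssim r^{-3/2}$. In the integral of \eqref{eq:center}, replacing $\Phi$ by $\Phi_r$ costs $O(\|\kappa_r\|_{L^2}\|\rho\|_{L^2})=O(r^{1/2})$. In the sum, replacing $(\Phi*\sigma_k)(X_i)$ by $\Phi(X_i-X_k)$ costs $O(S_i)$, by \eqref{eq:far} and the mean value inequality. Replacing then $\Phi$ by $\Phi_r$ costs $O(S_i)$ again. Since $\Phi_r(0)=0$, we may finally restore the index $k=i$. Thus
\[
\frac{\psi(X_i)}{6\pi}=\bigl\langle\rho-\rho^N,\ \Phi_r(X_i-\cdot)\,w\bigr\rangle+O\bigl(r^{\frac12}+S_i\bigr),
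\]
and Lemma~\ref{lem:interp} gives
\begin{equation}\label{eq:value}
|\psi(X_i)|\lesssim r^{-\frac32}W_1^{\frac12}+r^{\frac12}+S_i .
\end{equation}

\medskip\noindent
\emph{Step 4. Conclusion.}
Let $\psi_i$ be given by Lemma~\ref{lem:lift}. The balls $B(X_i,\frac3{2N})$ are disjoint, so $\psi-\sum_i\psi_i$ vanishes on every $B_k$, and $(U,\psi)_D=(U,\sum_i\psi_i)_D$ by \eqref{eq:weakU}. From \eqref{eq:grad}, \eqref{eq:value} and the Cauchy--Schwarz inequality,
\[
\Bigl\|\sum_i\psi_i\Bigr\|_D^2=\sum_i\|\psi_i\|_D^2\lesssim r^{-3}W_1+r+\frac1N\sum_iS_i^2\le r^{-3}W_1+r+Q_r .
\]
Moreover $\|U\|_D\lesssim K$ by Proposition~\ref{prop:energy}. We insert these bounds in \eqref{eq:identity} and take the supremum over $g$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm}}
Let $\mathcal E=\|U_N[\mathbf Z^N]-u\|_{L^2(B(0,R))}$ and $W_1=W_1(\rho^N,\rho)$. By Sobolev's inequality and Proposition~\ref{prop:energy}, we always have $\mathcal E\lesssim(1+K)h^{-1/2}$. H\"older's inequality and Lemma~\ref{lem:prob} then give
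\[
\E[\mathcal E\,\one_{h<1}]\lesssim\E\bigl[(1+K)^q\bigr]^{\frac1q}\,\E\bigl[h^{-q'/2}\one_{h<1}\bigr]^{\frac1{q'}}\lesssim N^{-\frac1{q'}}\le N^{-\frac12}.
\]
On the event $\{h=1\}$, we apply Proposition~\ref{prop:sep} with a deterministic $r\in[1/N,1]$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:prob},
\[
\E[\mathcal E\,\one_{h=1}]\lesssim\E\bigl[\|j^N-j\|_*\bigr]^{\frac12}+\bigl(r^{-3}\,\E[W_1]+r\bigr)^{\frac12}.
\]
Let $L$ be the diameter of $\Omega_0$, so that $W_1\le L$. We choose $r=\max\bigl(1/N,(\E[W_1]/L)^{1/4}\bigr)$. The last term is then $\lesssim r^{1/2}\lesssim N^{-1/2}+\E[W_1]^{1/8}$, and \eqref{eq:main} follows.

Finally, $\E[W_1]\le L$ and $\E[\|j^N-j\|_*]\lesssim1+\E[K]\lesssim1$, while $e_1(\alpha)<1/2$. Hence \eqref{eq:main} implies \eqref{eq:CH}. \qed

\subsection{Proof of Corollary~\ref{cor}}
Here the constants may depend on $f$. We have $|j|^2\le\rho\int|v|^2f\d v$, so $j\in L^2(\Omega_0)$. Under $f^{\otimes N}$, the probability that two centers are within distance $2/N$ is $\lesssim N^2N^{-3}$. For large $N$, the law of $\mathbf Z^N$ is therefore at most $2f^{\otimes N}$. Thus Assumption~\ref{ass} holds, and it suffices to bound the right-hand side of \eqref{eq:main} for independent particles.

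For independent samples of a compactly supported law on $\R^3$, we have $\E[W_1(\rho^N,\rho)]\lesssim N^{-1/3}$ by \cite[Theorem~1]{FG}. For the flux, we cover $\Omega_0$ by $O(\ell^{-3})$ disjoint cubes $\mathcal C$ of side $\ell\le1$. Freezing the test function on each cube, we find
\[
\|j^N-j\|_*\lesssim\ell\,(1+K)+\sum_{\mathcal C}|j^N(\mathcal C)-j(\mathcal C)| .
\]
The variables $j^N(\mathcal C)-j(\mathcal C)$ are centered, and their variances add up to at most $N^{-1}\int|v|^2f$. Hence $\E[\|j^N-j\|_*]\lesssim\ell+(N\ell^3)^{-1/2}$, which is $O(N^{-1/5})$ for $\ell=N^{-1/5}$. We conclude by \eqref{eq:main}. \qed

\appendix

\section{Construction of $\xi$}\label{app}

We prove Lemma~\ref{lem:gap}. All constants in this appendix are universal. The balls $B(y_l,1)$ with $|y_l|\ge3$ do not meet $B(0,2)$, so we discard them. The remaining ones are disjoint and lie in $B(0,4)$, so there are at most $64$ of them. The midpoints $c_l=y_l/2$ satisfy $1<|c_l|<3/2$, and their mutual distances exceed $1$. We set
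\[
a(x)=|x|^2-1,\qquad\Lambda(x)=1+\sum_l\frac1{h+|x-c_l|^2}.
\]
One may think of $1/\Lambda$ as the room available around the unit ball.

Fix $\chi_0\in C^\infty(\R)$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Fix also $\eta\in C_c^\infty(B(0,1))$ equal to $1$ near the origin. We define
\[
\xi=\curl(\chi A),\qquad\chi=\chi_0(a\Lambda),\qquad
A(x)=\frac{V\times x}2-\nabla\Bigl(\sum_l\eta(x-c_l)\,\frac{V\times c_l}2\cdot x\Bigr).
\]

\medskip\noindent
\emph{Boundary values.}
We have $\curl A=V$. The function $\chi$ is smooth, equals $1$ on $B(0,1)$, and vanishes for $|x|\ge\sqrt2$. For $x\in B(y_l,1)$, the parallelogram identity gives
\[
a(x)\ge|x|^2+|x-y_l|^2-2=2|x-c_l|^2+\tfrac12|y_l|^2-2\ge2\bigl(|x-c_l|^2+h\bigr),
\]
so that $a\Lambda\ge2$ and $\chi=0$ there. Hence $\xi$ has the required support and values. Its gradient vanishes outside $T=\{0\le a\le1/\Lambda\}\subset B(0,2)$.

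\medskip\noindent
\emph{Pointwise bound.}
On $B(0,2)$ we have $|\nabla\Lambda|\lesssim\Lambda^2$ and $|\nabla^2\Lambda|\lesssim\Lambda^3$. As $a\Lambda\le1\le\Lambda$ on $T$, the Leibniz and chain rules give
\[
|\nabla\chi|\lesssim\Lambda,\qquad|\nabla^2\chi|\lesssim\Lambda^2\qquad\text{on }T.
\]
Next, $\|A\|_{C^2(B(0,2))}\lesssim|V|$, and $A(c_l)=0$ for every $l$ because the $c_l$ are more than $1$ apart. With $d(x)=\min(1,\min_l|x-c_l|)$, we thus have $|A|\lesssim|V|\,d$ on $B(0,2)$. Since $\Lambda\le65\,d^{-2}$, this gives $|A|\lesssim|V|\Lambda^{-1/2}$. Therefore
\[
|\nabla\xi|\lesssim|\nabla^2\chi||A|+|\nabla\chi||\nabla A|+|\nabla^2A|\lesssim|V|\,\Lambda^{\frac32}\qquad\text{on }T.
\]

\medskip\noindent
\emph{Integration.}
We write $x\in T$ as $x=t\omega$ with $1\le t\le\sqrt2$ and $\omega\in\mathbb S^2$, and we set $e_l=c_l/|c_l|$. Then
\[
|x-c_l|^2=(t-|c_l|)^2+t|c_l|\,|\omega-e_l|^2\ge|\omega-e_l|^2 .
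\]
Hence $\Lambda\le\min(\Lambda_*(\omega),1/a)$ on $T$, where $\Lambda_*(\omega)=1+\sum_l(h+|\omega-e_l|^2)^{-1}$. Using $\mathrm dx=\frac t2\d a\d\omega\le\mathrm da\d\omega$, we obtain
\[
\int_T\Lambda^3\d x\le\int_{\mathbb S^2}\int_0^\infty\min\Bigl(\Lambda_*(\omega),\frac1a\Bigr)^3\d a\d\omega=\frac32\int_{\mathbb S^2}\Lambda_*^2\d\omega\lesssim\frac1h,
\]
because $\int_{\mathbb S^2}(h+|\omega-e_l|^2)^{-2}\d\omega=\pi\int_0^4(h+s)^{-2}\d s\le\pi/h$. This proves that $\|\xi\|_D^2\lesssim|V|^2/h$. \qed

\end{document}
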